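# Sharp creation of chaos for Brownian particles with bounded forces, without weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles, with or without inertia, with a bounded measurable mean-field force and an arbitrary exchangeable initial law. Assume that the mean-field equation relaxes exponentially. For sub-Gaussian data we prove that, after a fixed time, the law of $m$ particles is within $Cm(N^{-1}+e^{-\lambda t}\delta)$ of the mean-field product law in total variation. The initial error $\delta$ involves only the two- or three-particle marginal. The rate is optimal, and the relaxation hypothesis cannot be removed. It holds for positive-definite potentials at every coupling strength. For independent sub-Gaussian data we also obtain the sharp entropy bound $C(m/N)^2$, uniformly in time.

## 1. Setting and results

### 1.1 The model

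On $\mathbb X=\mathbb R^D$ consider
$$dZ^i_t=LZ^i_t\,dt+\sigma\big(K*\mu^N_t(Z^i_t)\,dt+dB^i_t\big),\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Z^j_t}.$$
Here $K:\mathbb X^2\to\mathbb R^d$ is bounded and Borel, and $K*\mu(z)=\int K(z,z')\mu(dz')$. For $a,\beta>0$ we treat two dynamics:

- *Underdamped:* $D=2d$, $L(x,v)=(v,-ax-\frac\beta2v)$ and $\sigma u=(0,u)$.
- *Overdamped:* $D=d$, $L=-a$ and $\sigma=\mathrm{Id}$.

By Girsanov's theorem and Picard iteration on the drift, the system and its McKean–Vlasov limit are weakly well posed for every initial law. Let $S_t$ be the mean-field flow and $\mu_t=S_t\mu_0$. Let $F^N_t$ be the law of the system, with $m$-th marginal $F^{N,m}_t$.

Fix a Euclidean norm on $\mathbb X$ such that $|e^{tL}z|\le e^{-\omega t}|z|$ for some $\omega>0$, and put $\langle z\rangle=(1+|z|^2)^{1/2}$. For a signed measure $g$, write $g(\varphi)=\int\varphi\,dg$, $\|g\|_u=|g|(u)$ and $\|g\|=\|g\|_1$. Relative entropy is denoted by $H$, and $\chi(\nu|\mu)=\|\nu-\mu\|_{L^2(1/\mu)}$.

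### 1.2 Previous results

Bernou, Duerinckx and Ménard [BDM, Theorem 1.1] treat $K=-\kappa\nabla W(x-x')$, with $\kappa$ small and $W\in W^{d+3,\infty}\cap H^s$, $s>\frac d2+5$. They bound $F^{N,m}_t-\mu_t^{\otimes m}$ in a tensorized $W^{-3}$ norm by $C_m/N$ plus damped initial errors of all orders up to $m$ or $m+1$. They list the dependence on $m$, the smoothness assumption and the loss of derivatives as the possibly non-optimal features.

Coupling and global entropy methods also damp initial correlations [BGM, RS, CLRW, M]. For marginals they give at best the rate $N^{-1/2}$ in Wasserstein distance or total variation.

For data that are already chaotic, the following is known.

- Lacker [L] proved $H(F_t^{N,m}|\mu_t^{\otimes m})\le C(m/N)^2$ on bounded time intervals.
- This bound is uniform in time for overdamped systems under a smallness condition [LL, AL]. Arnese and Lacker [AL] list as open the removal of smallness, even for pair interactions, and the flat-convex regime. Gibbs measures are treated in [RW].
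- For underdamped systems with small bounded forces, Bernou and Duerinckx [BD] obtain $C^m/N$ in a weighted $L^2$ norm.
- Under stability assumptions in place of smallness, weak errors of order $1/N$ are known for smooth overdamped systems on the torus [DT].

### 1.3 New results

Our hypothesis concerns only the limit equation.

**(S)** There is a stationary solution $M$ such that, for every $R$, there are $C,\lambda>0$ with
$$\|S_t\nu-M\|\le Ce^{-\lambda t}\chi(\nu|M)\qquad\text{for all }t\ge0,\text{ whenever }\chi(\nu|M)\le R.$$

We use one of two weights:

- **(P)** $U=\langle z\rangle^q$ with $q>D/2$.
- **(G)** $U=e^{q|z|^2}$ with $q>0$.

Given an integer $r\ge0$, let $\mathcal T(u)$ be the set of $C^r$ functions (Borel functions if $r=0$) with $|\nabla^j\varphi|\le u$ for $j\le r$. The initial error $\delta$ is defined in either of two ways.

- **(B)** For any bounded $K$, set $r=0$ and
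$$\delta=\int U(z_1)^2\,d\big|F_0^{N,3}-\mu_0^{\otimes3}\big|.$$
- **(F)** If $K(z,z')=\int e^{i(\xi\cdot z+\xi'\cdot z')}\hat K(d\xi,d\xi')$ with $\int\langle\xi\rangle^r\langle\xi'\rangle^r\,d|\hat K|<\infty$, one may instead use
$$\delta=\sum_{j=1}^2\ \sup_{\varphi\in\mathcal T(U)}\big|(F_0^{N,j}-\mu_0^{\otimes j})(\varphi^{\otimes j})\big|.$$

The kernels of [BDM] satisfy (F) with $r=2$.

**Theorem 1.** Assume (S). Let $N\ge3$, let $F^N_0$ be exchangeable, and let $F_0^{N,1}(U^2)+\mu_0(U^2)\le R$. The constants $C,\lambda>0$ below depend only on the model and on $q,r,R,t_0$.

**(a)** In case (P), for every $t_0>0$, all $t\ge t_0$ and all $m\le N$,
$$\|F^{N,m}_t-\mu_t^{\otimes m}\|\le Cm^2\Big(\frac1N+e^{-\lambda t}\delta\Big).$$
For all $t\ge0$, the same bound holds for $\sup_{\varphi\in\mathcal T(1)}|(F^{N,m}_t-\mu_t^{\otimes m})(\varphi^{\otimes m})|$.

**(b)** In case (G) there is $t_0$, depending only on the model and $q$, such that for $t\ge t_0$,
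$$\|F^{N,m}_t-\mu_t^{\otimes m}\|\le Cm\Big(\frac1N+e^{-\lambda t}\delta\Big)\qquad(m\le N),$$
$$H(F^{N,m}_t|\mu_t^{\otimes m})\le C\frac{m^2}{N^2}+Cme^{-\lambda t}\Big(\delta+\frac1N\Big)\qquad(m\le N/2).$$

**(c)** In case (G), if $F^N_0=\mu_0^{\otimes N}$, then
$$\sup_{t\ge0}H(F^{N,m}_t|\mu_t^{\otimes m})\le C\frac{m^2}{N^2}\qquad(m\le N/2).$$

**Proposition 2.**

1. (S) holds if $\|K\|_\infty$ is below a threshold depending only on $d,a,\beta$.
2. (S) holds for $K=-\kappa\nabla W(x-x')$ and **every** $\kappa>0$, if $W\in C^2_b$ is even and positive semidefinite.
3. (S) is necessary: it follows if the conclusion of (a) holds for $m=1$ and every $R$.
4. The terms $m/N$ and $m^2/N^2$ in (b) cannot be improved.

Compared with [BDM], the error is measured in total variation or entropy, and the force need be neither smooth nor small. The dependence on $m$ in (b) is sharp, and the initial information does not grow with $m$. Part (c) and Proposition 2 answer the two questions of [AL] in the setting of bounded pair forces, for $m\le N/2$, and also cover inertia.

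There is one cost: our $\delta$ carries a heavier weight at infinity than the initial norm in [BDM]. This makes no difference for data supported in a fixed ball. We do not treat the higher-order cumulant bounds of [BDM].

**Method.** We smooth the empirical measure with the nonlinear flow itself. The sequence $S_h\mu^N_{kh}$ is an approximate orbit of $S_h$, with errors of size $N^{-1/2}$. Its expectation is an approximate orbit with errors of size $N^{-1}$, up to damped terms. Hypothesis (S) controls both. A conditional de Finetti estimate on the last time interval then gives the $m$-particle bounds.

## 2. One-particle estimates

Constants $C,\lambda$ may change from line to line. Call a Borel drift $b_t(z)$ *admissible* if $|b|\le\|K\|_\infty$. Let $P^b_t$ be the transition kernel from time $0$ of
$$dZ=LZ\,dt+\sigma(b_t(Z)\,dt+dB).$$
Thus $S_t\mu=\mu P^b_t$ for $b_t=K*S_t\mu$. By Girsanov's theorem,
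$$P_t^b\varphi(z)=\mathbb E^0_z\big[\varphi(Z_t)\,\mathcal E(b(Z))\big],\qquad \mathcal E(\vartheta)=\exp\Big(\int_0^t\vartheta\cdot dB-\frac12\int_0^t|\vartheta|^2\Big).$$
For each $n<\infty$, the map $\vartheta\mapsto\mathcal E(\vartheta)$ is smooth from bounded predictable processes (with the sup norm) into $L^n$. Its derivatives are bounded on bounded sets.

**Weights.** Fix a small $\varepsilon>0$ and put $w_*=e^{\varepsilon|z|^2}$. Define
$$(w,\hat w)=(\langle z\rangle^\varepsilon,U)\ \text{ in case (P)},\qquad (w,\hat w)=(w_*,w_*^2)\ \text{ in case (G)}.$$
For small $\varepsilon$ we have $w/\hat w\in L^2(dz)$, $w^2\le\hat w\le U$ and $w^2\in C\mathcal T(U)$. In case (G) we also have $\hat w^8\le U^2$. Put $\mathcal H=L^2(\hat w^2dz)$, so that $\|g\|_w\le C\|g\|_{\mathcal H}$.

For any adapted drift bounded by $\|K\|_\infty$, and in particular for each particle,
$$\mathbb E[u(Z_t)^n\mid\mathcal F_0]^{1/n}\le C\big(1+e^{-\lambda t}u(Z_0)\big),\qquad t\ge0.\tag{1}$$
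This holds for polynomial weights $u$ and all $n$. It holds for $u=w_*,w_*^2$, with $\lambda=\omega$, for $n$ up to any prescribed $n_0$ once $\varepsilon$ is small.

Indeed, $Z_t=e^{tL}Z_0+Y_t$, where $Y_t/\sqrt{1-e^{-\omega t}}$ is uniformly sub-Gaussian given $\mathcal F_0$. This settles polynomial weights. For Gaussian weights use
$$|Z_t|^2\le e^{-\omega t}|Z_0|^2+\frac{|Y_t|^2}{1-e^{-\omega t}}$$
and $u^s\le1+su$ for $s\in[0,1]$. We take $n_0=8n(1)$, where $n(1)$ is the exponent of Lemma 8(a), which does not depend on the weights.

The kernel $P^0_t(z,\cdot)$ is Gaussian with mean $e^{tL}z$ and positive definite covariance $\Sigma_t$, increasing in $t$. We have $|\Sigma_t^{-1/2}e^{tL}\sigma|\le Ct^{-1/2}$. In the underdamped case this follows from $\Sigma_t\ge c\,\mathrm{diag}(t^3,t)$ and $e^{tL}\sigma=(O(t),O(1))$ for $t\le1$. Differentiating the Gaussian gives, for the weights above,
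$$|\varphi|\le u\quad\Longrightarrow\quad|\sigma^T\nabla P^0_t\varphi|\le Ct^{-1/2}u.\tag{2}$$

We also use the elementary bounds
$$\|\alpha-\alpha'\|_u^2\le2(\alpha+\alpha')(u^2)\int(\sqrt\alpha-\sqrt{\alpha'})^2,\qquad \int(\sqrt\alpha-\sqrt{\alpha'})^2\le H(\alpha|\alpha').\tag{3}$$

**Lemma 3.** Let $b,b'$ be admissible.

(a) For $t>0$, $\|P^b_t(z,\cdot)\|_{\mathcal H}\le C_t\hat w(z)$.

(b) There is $\tau_0$ with the following property. Let $\tau\ge\tau_0$ and $\pi=\mu P^{b'}_\tau$. Then the map $b\mapsto P_\tau^b(z,\cdot)\in L^2(1/\pi)$ and its first two derivatives are bounded by $C_\tau(w_*(z)\mu(w_*))^{1/2}$, with $C_\tau$ locally bounded in $\tau$.

(c) Let $b_t=K*S_t\mu$ or $b=0$. For $u\in\{w,\hat w\}$ and $0<t\le1$,
$$P^b_t\mathcal T(u)\subset C\mathcal T(u),\qquad \sigma^T\nabla P^0_t\mathcal T(u)\subset Ct^{-1/2}\mathcal T(u),\qquad P^b_t\{|\varphi|\le u\}\subset C_t\mathcal T(u).$$

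*Proof.* Write $\gamma_z$ for the Gaussian kernel at the time considered. For a path functional $Y$, the measure $\mathbb E^0_z[Y;Z_t\in\cdot]$ equals $f\gamma_z$ with $\|f\|_{L^n(\gamma_z)}\le\|Y\|_{L^n}$.

(a) Take $Y=\mathcal E(b(Z))$ and use
$$\int f^2\gamma_z^2\hat w^2\le\|\gamma_z\|_\infty\|f\|^2_{L^4(\gamma_z)}\|\hat w\|^2_{L^4(\gamma_z)}.$$

(b) Write $P^{b'}_\tau(z',\cdot)=f'\gamma_{z'}$. Jensen's inequality gives $\int f'^{-3}\gamma_{z'}\le C_\tau$. By Hölder's inequality,
$$\int\frac{f^2\gamma_z^2}{f'\gamma_{z'}}\le\Big(\int f^6\gamma_z\Big)^{1/3}\Big(\int f'^{-3}\gamma_{z'}\Big)^{1/3}\Big(\int\gamma_z^5\gamma_{z'}^{-4}\Big)^{1/3}.$$
The last integral is $\exp(10\,y^T\Sigma_\tau^{-1}y)$ with $y=e^{\tau L}(z-z')$. For large $\tau$ the right side is therefore at most $C_\tau\|Y\|_{L^6}^2w_*(z)w_*(z')$. Integrate against $\mu(dz')$ and use the convexity of $1/x$. Then take for $Y$ the Girsanov density and its derivatives.

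(c) For $r=0$ use (1) and (2). Let $r\ge1$. Then $b$ has $r$ bounded, uniformly continuous space derivatives. The noise is additive, so the derivatives of the stochastic flow of orders $1,\dots,r$ have deterministic bounds. This gives the first inclusion. The second is (2) applied to the derivatives of $\varphi$.

For the third we use coupling by change of measure, as in [GW]. Choose a bounded control $\upsilon$, linear in $y$, steering $\dot y_s=Ly_s+\sigma\upsilon_s$ from $y_0=y$ to $y_t=0$. Then
$$P^b_t\varphi(z+y)=\mathbb E^0_z\big[\varphi(Z_t)\,\mathcal E\big(b(Z+y_\cdot)-\upsilon\big)\big].$$
Differentiate $r$ times in $y$, and apply Cauchy–Schwarz and (1). ∎

For families of signed measures define
$$\mathcal B(g,g')_t(\varphi)=\int_0^tg_s\big((K*g'_s)\cdot\sigma^T\nabla P^0_{t-s}\varphi\big)\,ds.$$
Itô's formula gives $S_t\mu=\mu P^0_t+\mathcal B(S\mu,S\mu)_t$. By (2),
$$\|\mathcal B(g,g')_t\|_u\le C\|K\|_\infty\int_0^t(t-s)^{-1/2}\|g_s\|_u\|g'_s\|\,ds.\tag{4}$$
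The linearized flow $g_t=\Lambda^\mu_tg$ is the unique solution of the Volterra equation
$$g_t=gP^0_t+\mathcal B(g_\cdot,S\mu)_t+\mathcal B(S\mu,g_\cdot)_t.$$
It preserves mass. On bounded time intervals it is bounded for $\|\cdot\|$, and for $\|\cdot\|_w$ if $\mu(w)<\infty$.

**Lemma 4.** For $t\le T$,
$$\|S_t\nu-S_t\mu\|\le C_T\|\nu-\mu\|,\qquad\|S_t\nu-S_t\mu\|_w\le C_T\,\mu(w)\|\nu-\mu\|_w.\tag{5}$$
Moreover, with $C$ depending on $T,\mu(w),\nu'(w)$ but not on $\nu$,
$$\|S_t\nu-S_t\nu'-\Lambda^\mu_t(\nu-\nu')\|_w\le C\|\nu-\nu'\|_w\big(\|\nu-\mu\|_w+\|\nu'-\mu\|_w\big).\tag{6}$$
Consequently, for a random probability density $\nu$ and any deterministic $\mu$,
$$\|\mathbb ES_t\nu-S_t\mathbb E\nu\|_w\le C\,\mathbb E\|\nu-\mu\|_w^2,\tag{7}$$
where $C$ depends on $T$ and $\mathbb E\nu(w)$.

*Proof.* The difference $\eta=S\nu-S\mu$ satisfies
$$\eta=\eta_0P^0+\mathcal B(\eta,S\nu)+\mathcal B(S\mu,\eta)=\eta_0P^0+\mathcal B(\eta,S\mu)+\mathcal B(S\mu,\eta)+\mathcal B(\eta,\eta).\tag{8}$$
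The first form, (4) and the singular Grönwall lemma give (5).

Let $\eta'=S\nu'-S\mu$. The measure in (6) solves the linearized equation with zero data and source $\mathcal B(\eta-\eta',\eta)+\mathcal B(\eta',\eta-\eta')$. So (4) and (5) give (6). For (7), apply (6) with both $\mu$ and $\nu'$ replaced by $\mathbb E\nu$, and take expectations. ∎

The next lemma compares two solutions whose data may be mutually singular. Given probability measures $\alpha,\mu$, put $b_t=K*S_t\mu$ and
$$\bar\alpha_t=\alpha P^b_t,\qquad\bar\eta_t=(\alpha-\mu)P^b_t,\qquad\zeta_t=S_t\alpha-\bar\alpha_t,\qquad J_t(u)=\int u\big(\sqrt{S_t\alpha}-\sqrt{\bar\alpha_t}\big)^2.$$
Thus $S_t\alpha-S_t\mu=\bar\eta_t+\zeta_t$.

**Lemma 5.** For $t\le1$ and any polynomial weight $u=\langle z\rangle^p$ with $p\ge0$,
$$J_t(u)\le C\int_0^t\big[\bar\alpha_s(u|K*\bar\eta_s|^2)+\alpha(u)J_s(1)\big]ds.$$
Also,
$$J_t(1)\le C\int_0^t\bar\alpha_s(|K*\bar\eta_s|^2)\,ds,\qquad\|\zeta_t\|_w^2\le C\alpha(w^2)J_t(1).$$

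*Proof.* Work under the law with initial distribution $\alpha$ and drift $b$. Let $c_t=K*(\bar\eta_t+\zeta_t)(Z_t)$, which is bounded, and let $Y=\mathcal E(c)^{1/2}$. Then
$$d(Y-1)^2=(Y-1)Yc\cdot dB+\tfrac14Y|c|^2dt.$$
Both $|\nabla u|$ and the generator applied to $u$ are at most $Cu$. Since $Y\le1+|Y-1|$, Itô's formula gives
$$\frac d{dt}\mathbb E[u(Z)(Y-1)^2]\le C\,\mathbb E\big[u(Z)\big((Y-1)^2+|c|^2\big)\big].$$
By Jensen's inequality, $J_t(u)\le\mathbb E[u(Z_t)(Y_t-1)^2]$. By (3), $|K*\zeta_s|^2\le CJ_s(1)$. Grönwall's lemma now gives the first two claims. The third follows from (3) and (1). ∎

## 3. Stability of approximate orbits

In Sections 3–6 we assume (S), although Lemmas 8–10 do not use it.

**Lemma 6.** For every $R$ there are $C,\lambda>0$ such that $\|S_t\nu-S_t\mu\|_w\le Ce^{-\lambda t}\|\nu-\mu\|_w$ whenever $\nu(w),\mu(w)\le R$.

*Proof.* Stationarity and (1), applied to truncations of $w_*$ as $t\to\infty$, give $M(w_*)<\infty$. The same argument gives $M(w^2)<\infty$. Put $b=K*M$.

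*Step 1: uniform attraction.* Let $\nu(w)\le R$ and $b'_t=K*S_t\nu$. Let $\nu^t$ be $\nu$ conditioned on $\{w_*\le e^{\omega t}\}$. By tightness, $\|\nu^t-\nu\|\to0$ uniformly in $\nu$.

By (1) and Lemma 3(b), the measure $\nu'=\nu^tP^{b'}_{t+\tau_0}$ satisfies $\chi(\nu'|M)\le C$, with $C$ independent of $t$ and $\nu$. Also $\|\nu'-S_{t+\tau_0}\nu\|\le\|\nu^t-\nu\|$. Hence (5) and (S) give
$$\|S_{s+t+\tau_0}\nu-M\|\le C_s\|\nu^t-\nu\|+Ce^{-\lambda s}.$$
So $S_t\nu\to M$ in total variation, uniformly in $\nu$.

Next, use the identity
$$S_s\nu-M=(\nu-M)P^{b'}_s+M(P^{b'}_s-P^b_s).\tag{9}$$
With (1), (5) and Girsanov's formula, it gives
$$\|S_s\nu-M\|_w\le Ce^{-\lambda s}\|\nu-M\|_w+C_s\|\nu-M\|.$$
Applying this to $S_t\nu$ shows that the convergence is also uniform in $\|\cdot\|_w$.

*Step 2: linear decay.* Consider the semigroup $\Lambda_t=\Lambda^M_t$ on measures of mass zero. Apply (S) to $M+sg$ with $g/M$ bounded, and let $s\to0$ using (6). By density,
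$$\|\Lambda_tg\|\le Ce^{-\lambda t}\|g\|_{L^2(1/M)}.\tag{10}$$

We enlarge the space by a splitting, in the spirit of [GMM]. Put
$$Ag=(1_{|z|>\ell}\,g)P^b_T-g(|z|>\ell)M,\qquad\Gamma=\Lambda_T-A.$$
By (1), we can fix $T\ge\tau_0$ and $\ell$ such that $\|Ag\|_w\le\frac12\|g\|_w$.

We claim that $\|\Gamma g\|_{L^2(1/M)}\le C\|g\|$. We have
$$\Gamma g=(1_{|z|\le\ell}\,g)P^b_T+g(|z|>\ell)M+(\Lambda_Tg-gP^b_T).$$
The first term is bounded by Lemma 3(b), and the second is trivially bounded. For the third it suffices to treat $g=\alpha-M$, with $\alpha$ a probability measure, and to bound it by a constant. Take $\nu=M+sg$ in (9) at time $T$. Then $\|b'-b\|_\infty\le Cs$ on $[0,T]$, so the last term of (9) has $L^2(1/M)$ norm at most $Cs$ by Lemma 3(b). Divide by $s$ and let $s\to0$, using (6) and Fatou's lemma. This proves the claim.

Now
$$\Lambda_T^n=A^n+\sum_{j<n}\Lambda_T^{n-1-j}\Gamma A^j.$$
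By (10), $\|\Lambda_T^ng\|\le o(1)\|g\|_w$ as $n\to\infty$. The splitting also gives $\|\Lambda_Tg\|_w\le\frac12\|g\|_w+C\|g\|$. Hence the operator norm of $\Lambda^n_T$ for $\|\cdot\|_w$ tends to zero.

*Step 3: conclusion.* Choose $T_1$ such that $\Lambda_{T_1}$ has norm at most $1/4$. By (6), $S_{T_1}$ is $\frac12$-Lipschitz on a small $\|\cdot\|_w$-ball of probability measures around $M$, and so preserves that ball. By Step 1, all the orbits considered lie in this ball at a common time. Together with (5), this proves the lemma. ∎

**Lemma 7.** Fix $h,R>0$ and let $\mu(w)\le R$. Let $(\nu_k)$ be any sequence of probability measures with $\nu_k(w)<\infty$. Put $e_k=\nu_k-S_{kh}\mu$ and $\xi_k=\nu_{k+1}-S_h\nu_k$. Then
$$\|e_k\|_w\le Ce^{-\lambda k}\|e_0\|_w+C\sum_{j<k}e^{-\lambda(k-j)}\|\xi_j\|_w,$$
with constants independent of the sequence.

*Proof.* For a block of length $n$, put $X=\sum_{k\le j<k+n}\|\xi_j\|_w$. Each $S_h\nu_j$ is obtained from $\nu_j$ by a linear kernel with admissible drift. Concatenating these drifts and using (1) gives
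$$\|e_{k+i}\|_w\le C_0\big(1+e^{-\lambda ih}\|e_k\|_w+X\big),\qquad i\le n,\tag{11}$$
with $C_0$ independent of $n$.

By Lemma 6, we can fix $n$ such that $C_0e^{-\lambda nh}\le\frac14$ and $S_{nh}$ is $\frac12$-Lipschitz on $\{\nu:\nu(w)\le\sup_t(S_t\mu)(w)+4C_0\}$. We claim that
$$\|e_{k+n}\|_w\le\tfrac12\|e_k\|_w+CX.$$
If $\|e_k\|_w\ge4C_0$ or $X\ge1$, this follows from (11). Otherwise all $\nu_j(w)$ in the block are bounded, by (11). Telescoping with (5) then gives $\|\nu_{k+n}-S_{nh}\nu_k\|_w\le CX$, and the claim follows.

Iterate the claim. For incomplete blocks use $\|e_{j+1}\|_w\le C\|e_j\|_w+\|\xi_j\|_w$, which follows from (5). ∎

## 4. Independent initial positions on bounded time intervals

**Lemma 8.** Let the $Z^i_0$ be independent with laws $\nu^i$, which may be Dirac masses, and let $\nu=\frac1N\sum_i\nu^i$. Let $P$ be the path law of the system on $[0,T]$. Let $Q=\bigotimes_iQ^i$ be the law of independent particles with the same initial laws and drift $b_t=K*S_t\nu$.

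(a) There is $n=n(T)\in[2,\infty)$ such that $\mathbb E_P|Y|\le C_T\|Y\|_{L^n(Q)}$ for every $Y$.

(b) For $k\le N$, the marginals on index sets $I$ satisfy
$$H_k:=\binom Nk^{-1}\sum_{|I|=k}H(P^I|Q^I)\le C_T\frac{k^2}{N^2}.$$

(c) For $t\le T$, $\|\mathbb E_P\mu^N_t-S_t\nu\|_w\le C_T\,\nu(w^2)^{1/2}/N$.

*Proof.* Since $\frac1N\sum_jQ^j_t=S_t\nu$, the difference of the drifts of particle $i$ is
$$\Delta^i_t=\frac1N\sum_j\bar K^{ij}_t,\qquad\bar K^{ij}_t=K(Z^i_t,Z^j_t)-K*Q^j_t(Z^i_t).$$
Under $Q$, given $Z^i$, the terms with $j\ne i$ are independent, centered and bounded.

(a) Hoeffding's inequality gives $\mathbb E_Qe^{cN|\Delta^i_t|^2}\le C$. Let $\mathcal D_t$ be the density of $P$ with respect to $Q$ up to time $t$. For $0\le t'-t\le c/3$, put $\mathcal M=\sum_i\int_t^{t'}\Delta^i\cdot dB^i$, where the $B^i$ are the $Q$-Brownian motions. Jensen's inequality gives $\mathbb E_Qe^{3\langle\mathcal M\rangle}\le C$.

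For $\bar p\in(1,2]$ and $p=(1+\bar p)/2$,
$$\mathcal D_{t'}^p=\big(\mathcal D_t^{\bar p}e^{\bar p\mathcal M-\bar p^2\langle\mathcal M\rangle/2}\big)^{p/\bar p}\,e^{p(\bar p-1)\langle\mathcal M\rangle/2}.$$
Apply Hölder's inequality with exponents $\bar p/p$ and $2\bar p/(\bar p-1)$. Since $p\bar p\le3$, we get $\|\mathcal D_{t'}\|_{L^p}\le C\|\mathcal D_t\|_{L^{\bar p}}$. After finitely many steps, $\|\mathcal D_T\|_{L^p}\le C_T$ for some $p>1$. This proves (a).

(b) This is Lacker's hierarchy [L], averaged over subsets; see also [LYZ]. Let $H^I(t)$ be the entropy of $P^I$ relative to $Q^I$ on $[0,t]$. Projecting the drift onto the filtration of $Z^I$ and applying Girsanov's theorem gives
$$H^I(t)=\frac12\sum_{i\in I}\int_0^t\mathbb E_P\big|\mathbb E_P[\Delta^i_s\mid Z^I_{[0,s]}]\big|^2ds.$$
Let $|I|=k$, and split the sum defining $\Delta^i$ according to whether $j\in I$. By (a) and Hoeffding's inequality, the terms with $j\in I$ have mean square at most $Ck/N^2$. By Pinsker's inequality and the chain rule, the conditional expectation of the other terms has mean square at most
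$$\frac CN\sum_{j\notin I}\big(H^{I\cup\{j\}}-H^I\big).$$
Averaging over $I$ gives
$$H_k'\le Ck^2/N^2+Ck(H_{k+1}-H_k),\qquad H_k(0)=0,$$
with the last term absent for $k=N$. This linear system is cooperative, and $e^{4Ct}k^2/N^2$ is a supersolution. This proves (b).

(c) By (3) and (1), $\|P^i_t-Q^i_t\|_w^2\le C\nu^i(w^2)H(P^i|Q^i)$. Average over $i$, using Cauchy–Schwarz and (b). ∎

**Lemma 9.** Let $\alpha=\frac1N\sum_i\delta_{Y_i}$ with independent $Y_i$, and let $\mu=\mathbb E\alpha$. For $0<h\le1$ and $n\ge2$,
$$\big(\mathbb E\|S_h\alpha-S_h\mu\|_w^n\big)^{2/n}\le\frac{C_{h,n}}{N^2}\sum_i\|\hat w(Y_i)\|_{L^{2n}}^2.$$

*Proof.* Use the notation of Lemma 5. The measure $\bar\eta_h$ is an average of independent centered vectors in $\mathcal H$. Lemma 3(a) and the Marcinkiewicz–Zygmund inequality in Hilbert space bound it as required.

For $\zeta_h$, write
$$\bar\alpha_s(|K*\bar\eta_s|^2)=\frac1N\sum_i\int P^b_s(Y_i,dy)\,|K*\bar\eta_s(y)|^2.$$
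Given $Y_i$, and for fixed $y$, $NK*\bar\eta_s(y)$ is a sum of independent centered bounded terms and one further bounded term. Lemma 5 therefore gives $\|J_h(1)\|_{L^n}\le C/N$. Conclude by $\|\zeta_h\|^2_w\le C\alpha(w^2)J_h(1)$ and Cauchy–Schwarz. ∎

## 5. The initial layer

Put $\delta'=\delta+1/N$, and note that $\delta'\le C$. Let $\alpha=\mu^N_0$ and $\eta_t=S_t\alpha-\mu_t$.

**Lemma 10.** For $0<h\le1$, we have $\mathbb E\|\eta_h\|_w^2\le C_h\delta'$. In case (P) we also have $\|\mathbb E\eta_h\|_w\le C_h\delta'$, and
$$|\mathbb E\eta_t(\varphi)|+\mathbb E\eta_t(\varphi)^2\le C\delta'\qquad(t\le1,\ \varphi\in\mathcal T(w)).\tag{12}$$

*Proof.* We use the notation of Lemma 5 with $\mu=\mu_0$.

*Step 1: linear statistics.* By exchangeability, $\mathbb E\alpha=F_0^{N,1}$ and
$$\mathbb E\alpha(\varphi)^2=F_0^{N,2}(\varphi^{\otimes2})+O\big(F_0^{N,1}(\varphi^2)/N\big).$$
Hence
$$|\mathbb E\eta_0(\varphi)|+\mathbb E\eta_0(\varphi)^2\le C\delta'\qquad(\varphi\in\mathcal T(U)).\tag{13}$$
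By Lemma 3(c), the same bound holds for $\bar\eta_t$ when $t\le1$ and $\varphi\in\mathcal T(\hat w)$. Writing $\alpha(w^2)=\mu_0(w^2)+\eta_0(w^2)$, we also get
$$\mathbb E[\alpha(w^2)Y]\le C(\mathbb EY+\delta')\qquad\text{for every random variable }0\le Y\le C.\tag{14}$$

*Step 2: quadratic statistics.* Let $\psi$ have components in $\mathcal T(w)$. Put
$$\Phi(z,z')=\psi(z)\cdot K(z,z'),\qquad g(z)=\int\big(\Phi(z,z')+\Phi(z',z)\big)\bar\eta_t(dz').$$
We claim that, for $t\le1$,
$$\mathbb E\bar\alpha_t(w^2|K*\bar\eta_t|^2)+\mathbb E\bar\alpha_t(g^2)+|\mathbb E\bar\eta_t^{\otimes2}(\Phi)|\le C\delta'.\tag{15}$$

In case (B), each of the three random variables has the form $\alpha^{\otimes3}(\Psi)$, where $\Psi$ is deterministic, $\mu_0^{\otimes3}(\Psi)=0$ and $|\Psi|\le C\sum_{i\le3}w(z_i)^2$. In $\mathbb E\alpha^{\otimes3}(\Psi)$, the terms with repeated indices contribute $O(1/N)$ and the others contribute $O(\delta)$.

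In case (F), expand $K$ in Fourier modes. We have $e^{i\xi\cdot z}\in C\langle\xi\rangle^r\mathcal T(w)$, and the same for $\psi e^{i\xi\cdot z}$. Step 1, Minkowski's inequality and Cauchy–Schwarz give
$$\mathbb E\sup_z|K*\bar\eta_t(z)|^2+\mathbb E\sup_z\Big|\int\Phi(z',z)\bar\eta_t(dz')\Big|^2+\mathbb E|\bar\eta_t^{\otimes2}(\Phi)|\le C\delta'.$$
Together with (14), this proves (15).

Lemma 5, (14) and (15) now yield
$$\mathbb E[\alpha(w^2)J_t(1)]+\mathbb E\|\zeta_t\|_w^2\le C\delta',\qquad\text{and in case (P)}\quad\mathbb EJ_t(w)\le C\delta'.\tag{16}$$
This also proves the second-moment part of (12).

*Step 3: second moment in the strong norm.* Write $\bar\eta_h=\int k(z)\bar\eta_{h/2}(dz)$, where $k(z)$ is the transition density for the drift $b$ from time $h/2$ to $h$. By Lemma 3(a), $\|k(z)\|_{\mathcal H}\le C\hat w(z)$.

We use the Gaussian proof of the little Grothendieck inequality. By projection and monotone convergence, we may assume that $k$ takes values in a finite-dimensional subspace. Let $G$ be an independent standard Gaussian vector in that subspace, and put
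$$\varphi_G(z)=\|k(z)\|_{\mathcal H}\operatorname{sgn}\langle G,k(z)\rangle.$$
For each unit vector $f$ in the subspace, $\mathbb E_G[\varphi_G(z)\langle G,f\rangle]=\sqrt{2/\pi}\,\langle k(z),f\rangle$. By Cauchy–Schwarz,
$$\|\bar\eta_h\|^2_{\mathcal H}\le\frac\pi2\,\mathbb E_G\,\bar\eta_{h/2}(\varphi_G)^2=\frac\pi2\,\mathbb E_G\,\eta_0(P^b_{h/2}\varphi_G)^2.$$
By Lemma 3(c), $P^b_{h/2}\varphi_G\in C_h\mathcal T(U)$. So (13) and (16) give $\mathbb E\|\eta_h\|_w^2\le C_h\delta'$.

*Step 4: the mean, in case (P).* We have
$$\eta_t^{\otimes2}(\Phi)=\bar\eta_t^{\otimes2}(\Phi)+\zeta_t(g)+\zeta_t^{\otimes2}(\Phi).$$
Write $\zeta_t=2\sqrt{\bar\alpha_t}\,\rho+\rho^2$ with $\rho=\sqrt{S_t\alpha}-\sqrt{\bar\alpha_t}$. Since $|g|\le C(w+\alpha(w))$,
$$|\zeta_t(g)|\le\bar\alpha_t(g^2)+CJ_t(w)+C\alpha(w)J_t(1).$$
By (15) and (16), $|\mathbb E\eta_t^{\otimes2}(\Phi)|\le C\delta'$.

Let $y(t)=\sup_{\varphi\in\mathcal T(w)}|\mathbb E\eta_t(\varphi)|$. Test the second form of (8) against $\varphi\in\mathcal T(w)$, and put $\psi=\sigma^T\nabla P^0_{t-s}\varphi\in C(t-s)^{-1/2}\mathcal T(w)$. The linear terms test $\eta_s$ against $\psi\cdot b_s$ and $\int\psi(z)\cdot K(z,\cdot)\mu_s(dz)$. Both belong to $C(t-s)^{-1/2}\mathcal T(w)$. Therefore
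$$y(t)\le C\delta'+C\int_0^t(t-s)^{-1/2}y(s)\,ds.$$
So $y\le C\delta'$, which completes (12).

Finally let $\nu=\mathbb ES_{h/2}\alpha$. By (7) and Step 3, $\|\mathbb ES_h\alpha-S_{h/2}\nu\|_w\le C\delta'$. Apply Lemma 5 to the deterministic pair $(\nu,\mu_{h/2})$. For this pair, Lemma 3(c) bounds both $\sup|K*\bar\eta_s|$ and $\|\bar\eta_{h/2}\|_w$ by $C_h\,y(h/2)$. Hence $\|S_{h/2}\nu-\mu_h\|_w\le C_h\delta'$. ∎

## 6. Proof of Theorem 1

### 6.1 The smoothed empirical measure

Fix $h\in(0,1]$ and put
$$\nu_k=S_h\mu^N_{kh},\qquad e_k=\nu_k-\mu_{(k+1)h},\qquad E_k=\|\mathbb Ee_k\|_w+\mathbb E\|e_k\|_w^2.$$
The defects of this sequence are $\xi_k=S_h\mu^N_{(k+1)h}-S_{2h}\mu^N_{kh}$.

Condition on the configuration at time $kh$. Apply Lemma 9 under the law $Q$ of Lemma 8, and transfer the bound to $P$ by Lemma 8(a). With (1), this gives
$$\mathbb E\big[\|\xi_k\|_w^p\mid\mathcal F_{kh}\big]\le C\big(\mu^N_{kh}(\hat w^2)/N\big)^{p/2},\qquad p=2,4.$$
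Lemma 7, applied to each realization, and the moment bound (1) give
$$\|e_k\|_w\le Ce^{-\lambda k}\|e_0\|_w+Y_k,\qquad\mathbb EY_k^2\le\frac CN,\qquad\text{and in case (G)}\quad\mathbb EY_k^4\le\frac C{N^2}.\tag{17}$$

Apply Lemma 8(c) conditionally at the times $(k+1)h$ and $kh$. It shows that both $\mathbb ES_h\mu^N_{(k+1)h}$ and $\mathbb ES_{2h}\mu^N_{kh}$ are within $C/N$ of $F^{N,1}_{(k+2)h}$. So $\|\mathbb E\xi_k\|_w\le C/N$. By (7),
$$\|\mathbb E\nu_{k+1}-S_h\mathbb E\nu_k\|_w\le C/N+C\,\mathbb E\|e_k\|_w^2.$$
Apply Lemma 7 to the deterministic sequence $\mathbb E\nu_k$, and use (17). We obtain
$$E_k\le C/N+Ce^{-\lambda k}E_0.\tag{18}$$

### 6.2 Proof of (a)

Let $s\le t$ and $T=t-s$, and condition on the configuration at time $s$. Let $\iota$ be an independent uniform injection of $\{1,\dots,m\}$ into $\{1,\dots,N\}$. Let $\Pi$ be the conditional law of $(Z_t^{\iota(1)},\dots,Z_t^{\iota(m)})$, and put $\nu=S_T\mu^N_s$. By exchangeability, $F^{N,m}_t=\mathbb E\Pi$.

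By Lemma 8(b) and Pinsker's inequality, replacing $P$ by $Q$ changes $\Pi$ by at most $C_Tm/N$. Sampling the kernels $Q^j_T$ with replacement, rather than without, changes it by at most $m^2/N$ and produces $\nu^{\otimes m}$. Hence
$$\|F^{N,m}_t-\mathbb E\nu^{\otimes m}\|\le C_Tm^2/N.\tag{19}$$

Write
$$\nu^{\otimes m}=\mu_t^{\otimes m}+\sum_{i=1}^m\mu_t^{\otimes(i-1)}\otimes(\nu-\mu_t)\otimes\mu_t^{\otimes(m-i)}+\mathcal R.\tag{20}$$
Taylor's formula along the segment from $\mu_t$ to $\nu$ gives $\|\mathcal R\|\le m^2\|\nu-\mu_t\|^2$.

Take $h=\min(t_0,1)$, and $s=kh$ with $T\in[h,2h)$. Then $\nu=S_{T-h}\nu_k$. By (5) and (7),
$$\|\mathbb E\nu-\mu_t\|+\mathbb E\|\nu-\mu_t\|^2\le C_TE_k.\tag{21}$$
By Lemma 10, $E_0\le C\delta'$. So (18)–(21) prove the total variation bound.

For $t\le1$ and $\varphi\in\mathcal T(1)$, take $s=0$ in (19). Expand $\nu(\varphi)^m$ to second order around $\mu_t(\varphi)$ and use (12). For $t\ge1$, use the total variation bound. This proves (a).

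### 6.3 A conditional de Finetti estimate

From now on we are in case (G). Take $h=1$ and $t_0=\tau_0+1$. For $t\ge t_0$, choose $s=k$ such that $\tau=T-1\in[\tau_0,\tau_0+1)$. We may assume $m\le N/2$, since the total variation bound is trivial otherwise. We show that
$$\mathbb EH(\Pi|\nu^{\otimes m})\le Cm^2/N^2.\tag{22}$$
For non-interacting particles this is a noisy de Finetti bound of the type studied in [HN].

The Donsker–Varadhan inequality, applied to $\log(d\pi'/d\pi'')$, gives
$$H(\pi|\pi'')\le2H(\pi|\pi')+\log\big(1+\chi^2(\pi'|\pi'')\big).\tag{23}$$

Keep the configuration at time $s$ fixed. For $0\le j<m$, let $I=\{\iota(1),\dots,\iota(j)\}$. Let $\pi_j$ be the law of $Z_t^{\iota(j+1)}$ given these $j$ labels and the paths of these particles on $[s,t]$. Put $\pi'_j=\frac1{N-j}\sum_{i\notin I}Q^i_T$. The chain rule and convexity give
$$H(\Pi|\nu^{\otimes m})\le\sum_{j<m}\mathbb EH(\pi_j|\nu),\qquad\mathbb EH(\pi_j|\pi'_j)\le H_{j+1}-H_j,$$
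with $H_j$ as in Lemma 8(b) and $H_0=0$.

Since $\nu=\frac1N\sum_iQ^i_T$, the variance formula for sampling without replacement gives
$$\mathbb E\chi^2(\pi'_j|\nu)=\frac j{(N-j)(N-1)}\cdot\frac1N\sum_i\chi^2(Q^i_T|\nu)\le\frac{Cj}{N^2}\,\mu^N_s(w)^2.$$
The last step uses Lemma 3(b). By (23),
$$H(\Pi|\nu^{\otimes m})\le2H_m+C\mu_s^N(w)^2m^2/N^2.$$
Averaging over the configuration at time $s$ proves (22).

### 6.4 Proof of (b) and (c)

We first show that
$$\chi(\nu|\mu_t)\le C\|e_k\|_w,\qquad\chi(\mathbb E\nu|\mu_t)\le CE_k.\tag{24}$$
On $[0,\tau]$ put $b=K*S_\cdot\mu_{k+1}$ and $c=K*S_\cdot\nu_k-b$. By (5) and (7), $\|c\|_\infty\le C\|e_k\|$ and $\|\mathbb Ec\|_\infty\le CE_k$. We have
$$\nu-\mu_t=e_kP_\tau^b+e_k(P_\tau^{b+c}-P_\tau^b)+\mu_{k+1}(P_\tau^{b+c}-P_\tau^b).$$
Lemma 3(b), with $\pi=\mu_t$, gives the first bound in (24). It also shows that, in $L^2(1/\mu_t)$,
$$\nu-\mu_t=e_kP^b_\tau+\mu_{k+1}\,\partial_bP^b_\tau[c]+O(\|e_k\|_w^2).$$
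The first two terms are linear in $e_k$ and $c$. Taking expectations, with stochastic Fubini for the second term, gives the second bound.

Put $X=m\chi^2(\nu|\mu_t)$. In $L^2(1/\mu_t^{\otimes m})$, the linear term of (20) has norm $\sqrt X$. The remainder $\mathcal R$ is orthogonal to all such linear terms, and its squared norm is $(1+X/m)^m-1-X$. This is at most $X^2$ when $X\le1$. When $X>1$, we have $\|\mathcal R\|\le2+\sqrt X$. So $\|\mathcal R\|\le3X$ in all cases.

**Total variation.** By (22), Pinsker's inequality and (20),
$$\|F^{N,m}_t-\mu_t^{\otimes m}\|\le Cm/N+3\,\mathbb EX+m\|\mathbb E\nu-\mu_t\|.$$
By (24), (17) and Lemma 10, $\mathbb EX\le Cm(N^{-1}+e^{-\lambda t}\delta)$.

The assumptions of (G) imply those of (P), and the polynomial initial error is at most $C\delta$. So (21), (18) and Lemma 10, used with the polynomial weight, give $\|\mathbb E\nu-\mu_t\|\le C(N^{-1}+e^{-\lambda t}\delta)$. This proves the first bound in (b).

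**Entropy.** We claim that
$$H(F^{N,m}_t|\mu_t^{\otimes m})\le2\,\mathbb EH(\Pi|\nu^{\otimes m})+5\,\mathbb E\min(X,X^2)+4m\chi^2(\mathbb E\nu|\mu_t).\tag{25}$$
Let $\Omega_0=\{X\le1\}$ and $p=\mathbb P(\Omega_0)$. By convexity, the left side of (25) is at most
$$pH\big(\mathbb E[\Pi|\Omega_0]\,\big|\,\mu_t^{\otimes m}\big)+\mathbb E\big[1_{X>1}H(\Pi|\mu_t^{\otimes m})\big].$$
Apply (23) to the two terms, with intermediate measures $\mathbb E[\nu^{\otimes m}|\Omega_0]$ and $\nu^{\otimes m}$ respectively. Joint convexity of $H$ and the orthogonality in (20) give the bound
$$2\,\mathbb EH(\Pi|\nu^{\otimes m})+\mathbb E\min(X,X^2)+pm\,\chi^2\big(\mathbb E[\nu|\Omega_0]\,\big|\,\mu_t\big).$$
If $p<\frac12$, the last term is at most $p\le\mathbb E[X1_{X>1}]$. If $p\ge\frac12$, it equals
$$\frac mp\big\|\mathbb E(\nu-\mu_t)-\mathbb E[1_{X>1}(\nu-\mu_t)]\big\|^2_{L^2(1/\mu_t)}\le4m\chi^2(\mathbb E\nu|\mu_t)+4\,\mathbb E[X1_{X>1}].$$
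This proves (25).

For general data, (24), (17) and Lemma 10 give
$$\mathbb E\min(X,X^2)\le Cme^{-\lambda t}\,\mathbb E\|e_0\|_w^2+Cm^2\,\mathbb EY_k^4\le Cme^{-\lambda t}\delta'+Cm^2/N^2.$$
Lemma 10 and Cauchy–Schwarz give $E_0\le C\sqrt{\delta'}$. By (18), $mE_k^2\le Cm/N^2+Cme^{-\lambda t}\delta'$. Inserting these bounds, (22) and (24) into (25) completes (b).

For independent data, Lemma 9 gives $\mathbb E\|e_0\|_w^4\le C/N^2$. By Lemma 8(c), both $\mathbb ES_1\mu^N_0$ and $\mu_1$ are within $C/N$ of $F_1^{N,1}$. So $E_0\le C/N$. Then (17), (18) and (24) give $\mathbb EX^2\le Cm^2/N^2$ and $E_k\le C/N$. Now (25) proves (c) for $t\ge t_0$. For $t\le t_0$, (c) follows from Lemma 8(b). ∎

## 7. Proof of Proposition 2

**1.** Let $\|K\|_\infty\le1$ and $u=\langle z\rangle$. For $T\ge1$, comparing shifted Gaussians gives $\|P^0_T(z,\cdot)-P^0_T(0,\cdot)\|_u\le Ce^{-\omega T}|z|$. Using this and (1), fix $T$ and $R_0$ such that:

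- $\|gP^0_T\|_u\le\frac14\|g\|_u$ for every $g$ of mass zero;
- $S_T$ preserves $\{\mu:\mu(u)\le R_0\}$.

For $\mu$ in this set and any $\nu$, (8), (4) and Grönwall's lemma give
$$\|S_T\nu-S_T\mu\|_u\le\big(\tfrac14+C\|K\|_\infty\big)\|\nu-\mu\|_u.$$
For small $K$, the map $S_T$ therefore has a unique fixed point $M$ with finite first moment, and $M$ attracts exponentially. Each $S_tM$ is also a fixed point, so $M$ is stationary. Since $\|\nu-M\|_u\le M(u^2)^{1/2}\chi(\nu|M)$, (S) follows.

**2.** The energy $\frac a2\int|x|^2d\mu+\frac\kappa2\iint W(x-x')\,d\mu\,d\mu$ is convex and quadratic in $\mu$, and its gradient is Lipschitz. Its local Gibbs measures satisfy a uniform log-Sobolev inequality, by Holley–Stroock. Let $M$ be the equilibrium.

In the underdamped case these are the hypotheses of [CLRW, Theorem 2.3], after rescaling. That theorem, with the mean-field solution started at $M$, gives for large $N$ and $t\ge2$
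$$H(F^N_t|M^{\otimes N})\le Ce^{-\lambda t}\,\mathcal W_2^2(F^N_0,M^{\otimes N})+C.$$
Take $F^N_0=\nu^{\otimes N}$. By Talagrand's inequality, $\mathcal W_2^2(F^N_0,M^{\otimes N})\le CN\chi^2(\nu|M)$. The left side is at least $\frac N2\|F^{N,1}_t-M\|^2$. By Lemma 8(b), $F^{N,1}_t\to S_t\nu$. Dividing by $N$ and letting $N\to\infty$ gives (S) for $t\ge2$. For $t\le2$ use (5).

In the overdamped case, [C] proves under these hypotheses that the free energy gap at time $t$ is at most $e^{-\lambda t}$ times its initial value. Up to a constant factor, this gap is
$$H(\nu|M)+\kappa\iint W(x-x')\,d(\nu-M)\,d(\nu-M).$$
It lies between $H(\nu|M)$ and $CH(\nu|M)$, so (S) follows.

**3.** Apply (a) with $m=1$ to $F^N_0=\nu^{\otimes N}$ and let $N\to\infty$. This gives
$$\|S_t\nu-S_t\mu\|\le Ce^{-\lambda t}\|\nu-\mu\|_{U^2}$$
on sets of bounded $U^2$-moment. Take for $\mu$ a Dirac mass and $\nu=S_s\mu$. By (1), $S_t\mu$ is then Cauchy as $t\to\infty$. Its limit $M$ is stationary by (5) and has all moments. Finally, $\|\nu-M\|_{U^2}\le M(U^4)^{1/2}\chi(\nu|M)$, which gives (S).

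**4.** Let $\gamma$ be the invariant Gaussian for $K=0$. Let $f(z)=\sin x_1$ and $K(z,z')=\kappa\nabla_xf(z)f(z')$, with $\kappa>0$ small. Then (S) holds with $M=\gamma$. The particle system has the stationary law
$$F^N\propto\exp\Big(\frac{\kappa'}{2N}\Big(\sum_if(z_i)\Big)^2\Big)\gamma^{\otimes N},$$
where $\kappa'<1$ is a constant multiple of $\kappa$.

Linearizing the square by a Gaussian integral gives $F^N=\mathbb E\gamma_\theta^{\otimes N}$. Here $\gamma_\theta=e^{\theta f-\ell(\theta)}\gamma$ with $\ell(\theta)=\log\gamma(e^{\theta f})$, and $\theta$ has an even density proportional to $e^{-N(\theta^2/(2\kappa')-\ell(\theta))}$. Since $0\le\ell\le\theta^2/2$, we have $\mathbb E\theta^2\ge c/N$, $\mathbb E\theta^4\le C/N^2$ and $F^{N,1}\le C\gamma$.

At $\theta=0$,
$$\partial_\theta^2\gamma_\theta^{\otimes m}=\Big(\Big(\sum_{i\le m}f(z_i)\Big)^2-m\gamma(f^2)\Big)\gamma^{\otimes m}.$$
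This is nonzero for each $m$, and by the central limit theorem its norm is at least $cm$. Since $f$ is bounded, $\|\partial^4_\theta\gamma_\theta^{\otimes m}\|\le Cm^2$ for all $\theta$. In Taylor's formula the odd terms have mean zero, so
$$\|F^{N,m}-\gamma^{\otimes m}\|\ge c\frac mN-C\frac{m^2}{N^2}.$$
The left side is nondecreasing in $m$. Hence it is at least $c'm/N$ for all $m\le N$, once $N$ is large. Pinsker's inequality gives the corresponding entropy bound. Apply (b), with $q$ small, to these stationary data and let $t\to\infty$. This shows that neither term can be improved. ∎
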